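\documentclass[12pt]{amsart}
\usepackage[top=0.75in, bottom=0.75in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\rv}[1]{\langle #1\rangle}
\begin{document}

\title[Uniqueness and Stability of Self-Similar Singularities]{Uniqueness and Stability of the Self-Similar Singularities of a 1D Model for the 3D Axisymmetric Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the self-similar profiles of the Choi--Kiselev--Yao model. For every real vanishing order $s>1$ of the density at the origin there is exactly one scaling exponent and, up to rescaling, exactly one profile. The exponent tends to $3$ as $s\to\infty$. For $1<s\le3$, which includes the non-degenerate smooth case $s=2$, and for all large $s$, we prove that the singularity is nonlinearly asymptotically stable. The proofs do not use computer assistance.
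\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{intro}

The computations of Luo and Hou \cite{LH} revealed a self-similar singularity of the 3D axisymmetric Euler equations on the wall of a cylinder. Two 1D models were designed to capture the dynamics along the wall, and both blow up in finite time: the Hou--Luo model \cite{CHKLSY}, and the following model of Choi, Kiselev and Yao \cite{CKY} (the CKY model),
\begin{equation}\label{cky}
\omega_t+u\omega_x=\rho_x,\qquad \rho_t+u\rho_x=0,\qquad u(x,t)=-x\int_x^\infty\frac{\omega(y,t)}{y}\,\mathrm dy .
\end{equation}
We pose it for $x\ge0$. The original problem on $[0,1]$ is the case in which $\omega$ and $\rho_x$ vanish for $x\geq1$. Self-similar solutions have the form
\begin{equation}
\omega=(T-t)^{-1}W(\xi),\quad \rho=(T-t)^{c_l-2}R(\xi),\quad u=(T-t)^{c_l-1}U(\xi),\quad \xi=\frac{x}{(T-t)^{c_l}},
\end{equation}
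where
\begin{equation}\label{ss}
(c_l\xi+U)R_\xi=(c_l-2)R,\qquad (c_l\xi+U)W_\xi=R_\xi-W,\qquad U=-\xi\int_\xi^\infty\frac{W(y)}{y}\,\mathrm dy .
\end{equation}
These equations are invariant under the rescaling $W\to W(\lambda\xi)$, $R\to\lambda^{-1}R(\lambda\xi)$. By a \emph{profile of order} $s>1$ we mean a solution $R,W\in C^1(0,\infty)$ of \eqref{ss} with $c_l>2$, $W(0+)=0$ and $\int_0^\infty|W|\,\mathrm d\xi/\xi<\infty$, for which $R/\xi^s$ has a positive finite limit at $0$.

Hou and Liu \cite{HL} reduced \eqref{ss} to a shooting problem for an ODE system and, with computer assistance, proved that profiles exist for $s=2,3,4,5$. Each further $s$ requires a new computation. Their numerical results suggest that $c_l$ is determined by $s$ and that the profiles are stable; further numerical evidence for stability is given in \cite{HL2}. To our knowledge, existence for general $s$, uniqueness and stability have all remained open.

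More is known about related equations. Chen, Hou and Huang \cite{CHH} proved, with computer assistance, that the Hou--Luo model has a stable profile of order $2$ which is unique in a small ball, and Chen and Hou \cite{CH2} proved stable nearly self-similar blowup for the Boussinesq and Euler equations with boundary. For the Hou--Luo model, Huang, Qin, Wang and Wei \cite{HQWW} constructed a profile analytically, leaving uniqueness open, and Huang and Li \cite{HuLi} proved its stability up to finite codimension. Full stability has been proved analytically for low-regularity data, where the profile is close to an explicit one \cite{El,CH1}; this is analogous to the limit $s\to1$ here.

We prove the following two Theorems.

\begin{Thm}\label{main1}
For every real $s>1$ there is exactly one $c_l=c_l(s)>2$ for which \eqref{ss} has a profile of order $s$, and the profile is unique up to rescaling. It satisfies $W>0$ and $R_\xi>0$, and $W$ and $R/\xi^s$ are analytic functions of $\xi^{s-1}$ at $0$. The function $c_l(s)$ is smooth, and
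\begin{equation}\label{clbound}
2+(\sqrt8-2)\frac{s}{s-1}\le c_l(s)\le 2+\frac98\,\frac{s}{s-1},\qquad \lim_{s\to\infty}c_l(s)=3 .
\end{equation}
\end{Thm}

\begin{Thm}\label{main2}
There is $s_0<\infty$ such that the following holds whenever $1<s\le3$ or $s\ge s_0$. Let $(R,W)$ be a profile of order $s$ and let $0<\gamma\le1/(8c_l-16)$. Then there are $\varepsilon_0,\lambda_0,C>0$ with the following property. Suppose that $\omega_0\in C[0,\infty)$ and $\rho_0\in C^1[0,\infty)$ satisfy
\begin{equation}\label{data}
|\omega_0-W|\le\varepsilon R^\gamma(1+x)^{-1/c_l},\qquad |\rho_{0,x}-cR_\xi|\le\varepsilon R^\gamma R_\xi\qquad\text{on }(0,\infty),
\end{equation}
with $\varepsilon\le\varepsilon_0$ and a constant $c$ such that $|c-1|\le\varepsilon$. Then the solution of \eqref{cky} exists up to a time $T$, and there is $a_*$ with $|T-1|+|a_*-1|\le C\varepsilon$ such that, for $x=a_*(T-t)^{c_l}\xi$,
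\begin{equation}\label{conv}
\sup_{\xi\ge0}\Big(|(T-t)\omega(x,t)-W(\xi)|+|(T-t)^2\rho_x(x,t)-R_\xi(\xi)|\Big)\le C\varepsilon(T-t)^{\lambda_0}.
\end{equation}
\end{Thm}

Solutions are understood along particle trajectories, see section~\ref{nonlinear}. No orthogonality condition is imposed on the data. If $\chi$ is a smooth cutoff equal to $1$ near $0$, then $\chi(x/M)(W,R)$ satisfies \eqref{data} for large $M$. After rescaling, this gives stable self-similar blowup from smooth data supported in $[0,1]$ for $s=2$, $s=3$ and all large integers $s$.

We do not prove stability for $3<s<s_0$, and our $s_0$ is not explicit. Theorem~\ref{main2} is also local: whether data far from the profile are attracted to it remains open.

The starting point of our analysis is the shooting method of \cite{HL}. The main new observation is that the quantity $\Omega_t/\Omega^2$, where $\Omega=-u/x$ and the derivative is taken along particles, stays within $7\%$ of $1/3$ on every profile. This gives enough control to show that every root of the shooting function is an upward crossing. For stability, we remove the two symmetry modes by a local change of unknowns and show that the remaining eigenvalue problem has an invariant cone. The passage from the spectrum to nonlinear stability, through compact perturbations of a transport semigroup, follows a known scheme, see \cite{DSA,HuLi}.

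The paper is arranged as follows. In section~\ref{construct} we construct the profiles, and in section~\ref{apriori} we estimate them. Section~\ref{unique} completes the proof of Theorem~\ref{main1}. We study the linearized equations in section~\ref{linear} and prove Theorem~\ref{main2} in section~\ref{nonlinear}.

\section{Construction of the Self-Similar Profiles}\label{construct}

In this section we write \eqref{ss} as an autonomous system and prove existence. Set
\[
\mu=c_l-2,\qquad \Omega=-U/\xi,\qquad v=c_l-\Omega,\qquad P=R_\xi .
\]
The first equation in \eqref{ss} reads $v\xi R_\xi=\mu R$. For a profile of order $s$ it forces $v(0+)=v_0:=\mu/s$. Put $\zeta=\mu^{-1}\log R$, so that $\mathrm d\zeta=\mathrm d\xi/(v\xi)$, and let a prime denote $\mathrm d/\mathrm d\zeta$. Then
\begin{equation}\label{ode}
v'=vW,\qquad W'=P-W,\qquad P'=(\mu-v-W)P,
\end{equation}
and $(v,W,P)\to(v_0,0,0)$ as $\zeta\to-\infty$. The eigenvalues at this equilibrium are $0$, $-1$ and $\kappa:=\mu-v_0>0$. We have $W=\int_{-\infty}^\zeta e^{y-\zeta}P(y)\,\mathrm dy$ and $P>0$ decays exponentially at $-\infty$. Hence the orbit is the branch with $P>0$ of the one-dimensional unstable manifold.

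For any $\mu>0$ this branch is defined for all $\zeta$. On it $W>0$, and $v$ increases to a limit $v_\infty\le\infty$. We define
\[
F(\mu)=v_\infty-\mu .
\]
We have $v_\infty>\mu$. Otherwise $(vP)'=(\mu-v)vP\ge0$, so $P$ and $W$ stay away from $0$ and $v$ is unbounded. If $v_\infty<\infty$, the orbit therefore tends to $(v_\infty,0,0)$, where the line of equilibria is normally attracting. Near this point the limit of $v$ is a smooth function $\mathcal V(v,W,P,\mu)$ of the initial point. Consequently $F$ is continuous with values in $(0,\infty]$, and it is smooth in $(\mu,s)$ where it is finite.

A profile has $F(\mu)=2$. Conversely, if $F(\mu)=2$, then $R=e^{\mu\zeta}$ and $\xi=\mu R/(vP)$ define a profile of order $s$, and translations of the orbit give its rescalings. The unstable manifold is analytic in $e^{\kappa\zeta}$ and $\kappa=(s-1)v_0$, so $W$ and $R/\xi^s$ are analytic in $\xi^{s-1}$. Moreover, with positive limiting ratios,
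\begin{equation}\label{asym}
W,P\asymp e^{\kappa\zeta}\quad(\zeta\to-\infty),\qquad W,\Omega\asymp e^{-\zeta},\quad P\asymp e^{-2\zeta},\quad \xi\asymp e^{c_l\zeta}\quad(\zeta\to+\infty).
\end{equation}

\begin{Thm}\label{exist}
For every $s>1$ the equation $F(\mu)=2$ has a root.
\end{Thm}
\begin{proof}
The function $E=P+\frac12W^2+(v-\mu)W+v-\mu\log v$ satisfies $E'=(v-1)W^2$. For small $\mu$ we have $E(-\infty)<1$, while $E\ge1$ on the part of the plane $v=1$ where $W,P\geq0$. So $v$ stays below $1$ and $F<1$. For $\mu\ge s$ we have $v\ge1$, so $E$ increases. If $v_\infty<\infty$, then $y=v_\infty/\mu>1$ satisfies $y-\log y\ge s^{-1}+\log s>1$. Hence $F(\mu)\ge c(s)\mu$ with $c(s)>0$. The claim follows from the Intermediate Value Theorem.
\end{proof}

\section{A Priori Estimates of the Profiles}\label{apriori}

In this section we consider an arbitrary profile. Let $Q=P/W$, $K=vW$, $N=\Omega-K$, and introduce
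\begin{gather*}
w=\frac W\Omega,\qquad q=\frac Q\Omega,\qquad n=\frac N{\Omega^2},\qquad k=\frac K{\Omega^2}=\frac1\Omega-n,\\
\sigma=w+q,\qquad d=\sigma-2n,\qquad y=1-n-\sigma,\qquad f=q(1-q).
\end{gather*}
A dot denotes $\Omega^{-1}\mathrm d/\mathrm d\zeta$. From \eqref{ode} we get $\dot\Omega=-k\Omega$ and
\begin{equation}\label{lv}
\dot w=w(q-n),\quad \dot q=qy,\quad \dot\sigma=f-n\sigma,\quad \dot n=-kd,\quad \dot k=k(k+\sigma-n).
\end{equation}
It follows that
\begin{equation}\label{dy}
\dot d=f-n\sigma+2kd,\qquad \dot y=(n-q)(1-n-q)-ny-\dot n .
\end{equation}
At $\zeta=-\infty$ we have $\Omega=\Omega_0:=2+\kappa$, $w=k=0$, $n=n_0:=1/\Omega_0$ and $q=1-n_0$. In particular $f=n\sigma$ and $d=1-3n_0$ there. Regarding $\Omega$ as the independent variable, we also have
\begin{equation}\label{avg}
(\Omega^2n)_\Omega=\Omega\sigma,\qquad (\Omega^3\dot n)_\Omega=\Omega^2(f-2n^2+d^2),
\end{equation}
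and both $\Omega^2n$ and $\Omega^3\dot n$ vanish at $\Omega=0$. By \eqref{asym} and \eqref{avg}, $w$, $q$ and $n$ have positive limits as $\zeta\to+\infty$, $d\to0$, and $\dot n$ is bounded. Note also that $\int^{+\infty}\Omega\,\mathrm d\zeta<\infty$.

\begin{Thm}\label{bounds}
Every profile satisfies $0.32\le n\le1/\sqrt8$, $q\ge0.265$ and $\sigma\le0.79$.
\end{Thm}

We first prove three Lemmas. Values at infinite endpoints are understood as limits.

\begin{Lem}\label{phase}
Let $(\zeta_0,\zeta_1)$ be a maximal interval on which $d>0$. Then $n\sigma\le f$ at $\zeta_0$, while $\sigma=2n$ and $f\le2n^2$ at $\zeta_1$. Moreover $n\le1/\sqrt8$ everywhere.
\end{Lem}
\begin{proof}
At finite endpoints this follows from the sign of $\dot d$ in \eqref{dy}, and at $-\infty$ we have $f=n\sigma$. If $\zeta_1=+\infty$ and $f>2n^2$ there, then $d$ is eventually positive and increasing, which contradicts $d\to0$. In the same way, $f\ge2n^2$ at the right end of a maximal interval on which $d<0$. If $n>1/\sqrt8$ somewhere, then this happens on such an interval, because $n_0>1/3$ implies $d<0$ near $-\infty$. Since $n$ increases there, we get $f>1/4$ at its right end, which is impossible.
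\end{proof}

\begin{Lem}\label{barrier}
Suppose that $n\ge a>0$ on an interval. Each of the following inequalities holds on the whole interval if it holds at its left end:
\[
\text{\rm(i)}\ a\sigma\le\tfrac14;\qquad \text{\rm(ii)}\ q+\tfrac{1-a}{2-3a}\,w\le1-a;\qquad \text{\rm(iii)}\ a\sigma\le\tfrac14-\tfrac74\big(\tfrac12-q\big)_+^3,\ \text{ provided }a\ge0.31 .
\]
\end{Lem}
\begin{proof}
Part (i) follows from $\dot\sigma\le\frac14-a\sigma$. If $D$ is the left side of (ii) minus the right side, then $\dot D\le(\frac{aw}{2-3a}-q)D$, and the coefficient is negative near $-\infty$. This gives (ii).

For (iii), let $r=\frac12-q>0$ and suppose that equality holds. The derivative of $a\sigma+\frac74r^3$ is $a(f-n\sigma)+\frac{21}4r^2q(\sigma+n-1)$. Its coefficient of $n$ is $-\frac14+\frac{21}8r^2-\frac72r^3<0$, so we may replace $n$ by $a$. Since $\sigma+a-1\le(1-2a)^2/(4a)$, the derivative is then at most $ar^2[-1+\frac74(r+1.13q)]<0$. Finally, (iii) is strict at $-\infty$.
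\end{proof}

\begin{Lem}\label{low}
In Lemma~\ref{phase}, suppose that $m:=n(\zeta_1)<1/3$. Then $q(\zeta_1)<m$ and $m>0.32$.
\end{Lem}
\begin{proof}
The concave function $q(1-q)$ exceeds $2m^2$ on $[m,2m]$, and $q\le\sigma=2m$ at $\zeta_1$. So $q<m$ there, and $y=1-3m>0$. Recall that $n$ decreases on $(\zeta_0,\zeta_1)$.

\smallskip\noindent{\em Step 1}\quad Let $(\zeta_a,\zeta_1)$ be the maximal subinterval on which $q<n$. On it $\dot y>-ny$, so $y$ stays positive once it is nonnegative. Suppose that $\zeta_a=\zeta_0$ and $q<n$ there. Then $\zeta_0$ is finite and $2n^2\le f<n(1-n)$, so $y=1-3n>0$. Hence $f-2n^2$ increases and is positive at $\zeta_1$, which contradicts Lemma~\ref{phase}. Thus $q=n$ at $\zeta_a$. Also $y(\zeta_a)<0$, since otherwise $q-n$ would increase. Let $\zeta_b$ be the zero of $y$ in $(\zeta_a,\zeta_1)$, and put $a=n(\zeta_a)$, $b=n(\zeta_b)$. Then $a\ge b\ge m$.

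At $\zeta_0$ we have $a\sigma\le f$, which implies (i) and (iii). If $a\le1/5$, then $\sigma(\zeta_0)\le\max(1/\sqrt2,1-n_0)\le1-a$, which implies (ii). Lemma~\ref{barrier} on $(\zeta_0,\zeta_a)$ gives $|y(\zeta_a)|\le B(a)$, where
\[
B(a)=(1-2a)^2\times\begin{cases}1/(1-a),&a\le0.2,\\ 1/(4a),&0.2<a<0.31,\\ \big(1-\frac78(1-2a)\big)/(4a),&a\ge0.31.\end{cases}
\]
The function $B$ is decreasing on $(0,1/\sqrt8]$ and convex on each of the three ranges.

\smallskip\noindent{\em Step 2}\quad Put $L=\log(n/q)$, $I_n(q)=n(1-n)-f$ and $\Phi_n(q)=\int_q^nI_n(r)\,\mathrm dr/r$. On $(\zeta_a,\zeta_b)$ we have $L\ge0$, $y\le0$ and $\dot n\le0$. The derivative of $\frac12(y-nL)^2+\Phi_n(q)$ is
\[
-nLI_n+\dot n\,[(nL-y)(2+L)+(1-2n)L]\le0 .
\]
So $b^2L^2+2\Phi_b\le B(b)^2$ at $\zeta_b$.

On $(\zeta_b,\zeta_1)$ the ratio $f/n$ increases, and $\dot\sigma=n(f/n-\sigma)$. If $f/n-\sigma$ were positive at some point, it would stay positive up to and including $\zeta_1$, contrary to Lemma~\ref{phase}. So $\sigma$ is nonincreasing and $\tilde y:=1-b-\sigma\ge0$. The derivative of $\frac12\tilde y^2+\Phi_b(q)$ is
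\[
-b\tilde y^2-(b-n)(\sigma\tilde y+I_b)\le0 .
\]
As functions of $\log(b/q)\geq0$, $\Phi_b$ has derivative $I_b$, and $I_b$ has derivative $q(1-2q)\le1/8$. Hence $8I_b^2\le2\Phi_b\le\frac18\log^2(b/q)$. Combining these estimates, we get $(1+8b^2)(\tilde y^2+8I_b^2)\le B(b)^2$ at $\zeta_1$. Since $I_b\ge b-b^2-2m^2$ there, the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
1-b-2m+8b(b-b^2-2m^2)\le B(b).
\end{equation}

\smallskip\noindent{\em Step 3}\quad Assume that $m\le0.32$. The left side of \eqref{key} decreases in $m$, and for $m=0.32$ it increases in $b\in[0.32,0.354]$. So $c=\min(b,0.32)$ satisfies
\[
(1-3c)(1+8c^2)\le B(c).
\]
For $c\le0.2$ this says $8(1-3c)(1-c)\le1$, which is false. On $[0.2,0.32]$ the left side is concave, and at $c=0.2,\ 0.31,\ 0.32$ it exceeds $0.52,\ 0.123,\ 0.072$. On the other hand $B(0.2)=0.45$, $B(0.31-)<0.117$ and $B(0.32)<0.070$. By the convexity of $B$ on each range we reach a contradiction.
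\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
If $n<0.32$ somewhere, then this happens on an interval where $d>0$, because $n_0<1/3$ implies $d>0$ near $-\infty$. Lemma~\ref{low} excludes this. So (i) and (iii) hold everywhere with $a=0.32$. They give $\sigma\le0.79$, and $\sigma\le0.7375$ whenever $q\le0.3$.

We claim that $q\ge\min(0.3,\ 0.265+4r^2)$, where $r=(\sigma-0.646)_+$. This is strict at $-\infty$. Equality can only occur with $r\le0.0915$ and $q=0.265+4r^2<0.3$. If $r=0$, then $\dot q>0$. If $r>0$, then $f\le0.1948+1.88r^2$. The quantity $\dot q-8r\dot\sigma$ is affine in $n$, and for $n=0.354$ and $n=0.32$ it is at least
\[
r(0.006+2.83r-19.1r^2)\qquad\text{and}\qquad 0.009-0.17r+2.69r^2-19.1r^3
\]
respectively. The first is positive. The second is decreasing in $r$ and is positive at $r=0.0915$. This proves the claim.
\end{proof}

Since $c_l=2+\kappa s/(s-1)$ and $\kappa=1/n_0-2$, the inequalities in \eqref{clbound} follow. We also have $\Omega\le3.125$.

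\section{Determination of the Scaling Exponent}\label{unique}

In this section we show that $F-2$ has only one zero, and we find its limit as $s\to\infty$.

\begin{Thm}\label{trans}
If $F(\mu)=2$, then $\mathrm dF/\mathrm d\mu>0$.
\end{Thm}
\begin{proof}
Regard $W$ and $P$ as functions of $v$, and let $\partial=\mu\,\partial/\partial\mu$ at fixed $s$ and $v/\mu$. Put $\sa=2-\partial\log P$ and $\sfb=\partial\log W-1$. Applying $\partial$ to $vW_v=Q-1$ and $v(\log P)_v=(\mu-v)/W-1$, we obtain
\begin{equation}\label{ab}
\sa'=(\Omega-2)\sfb,\qquad \sfb'=1-Q\sa+(1-2Q)\sfb .
\end{equation}
Near $v_0$ we have $W\sim\kappa\log(v/v_0)$ and $P\sim(1+\kappa)W$. So $\sa=1/Q$ and $\sfb=0$ at $-\infty$. At $+\infty$, \eqref{asym} and \eqref{ab} give $\sa,\sfb=O(e^\zeta)$, and $c_lW/\Omega\to1$. On the line $W=P=0$ we have $\mathcal V=v$ and $\mathcal V_W=v$. Applying $\partial$ to $v_\infty=\mathcal V(v,W,P,\mu)$ and letting $\zeta\to+\infty$ gives
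\begin{equation}\label{Fp}
\mu\,\frac{\mathrm dF}{\mathrm d\mu}=2+\lim_{\zeta\to+\infty}\Omega\sfb .
\end{equation}
Let $g=1.99/\Omega+0.29$. We will show that $\sa<2g$ and $\sfb>-g$ for all $\zeta$, which proves the Theorem.

\smallskip\noindent{\em Step 1}\quad We show that $\sa<2g$ as long as $r:=\Omega-2\geq0$ and $\sa\ge0$. On an interval where $\sfb>0$ we may use $\sa$ as the independent variable. Then $\mathsf c=\sqrt r\,\sfb$ satisfies
\[
\frac{\mathrm d}{\mathrm d\sa}\frac{\mathsf c^2}2=1-Q\sa-\Gamma\mathsf c,\qquad \Gamma=\frac{2Q-1+K/(2r)}{\sqrt r}.
\]
By Theorem~\ref{bounds}, $2Q-1\ge0.06+0.53r$. For $r\le0.8$ we also have $K=\Omega(1-n\Omega)\ge0.7(0.8-r)$. Hence $\Gamma\ge(0.41+0.0925r)/\sqrt r$ for $r\le0.8$, and $\Gamma\ge(0.06+0.53r)/\sqrt r$ for $r\ge0.8$. Both bounds are smallest at $r=0.8$, so $\Gamma\ge0.54$.

Fix a point and let $Q_1=0.265\min(\Omega,2.8)$ at that point. Then $Q\ge Q_1$ at all earlier points. Each interval on which $\sfb>0$ starts with $\mathsf c=0$ and $0\le\sa\le1/Q_1$. Compare $\mathsf c$ with the speed, as a function of position, of the oscillator $x''+0.54x'+Q_1x=1$ released from rest at $x=0$. Since $\sa$ does not increase where $\sfb\le0$, we find that $\sa$ never exceeds the maximum of $x$:
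\[
\sa\le\frac1{Q_1}\Big(1+\exp\frac{-0.54\pi}{\sqrt{4Q_1-0.54^2}}\Big)<\frac{1.36}{Q_1}<2g\qquad(2\le\Omega\le3.125).
\]

\smallskip\noindent{\em Step 2}\quad We show that $\sa$ cannot reach $0$ while $r>0$. With $\mathsf e=\sa+2\sfb$, system \eqref{ab} becomes
\[
\sa'=\tfrac r2(\mathsf e-\sa),\qquad \mathsf e'=2-\tfrac\Omega2\sa-\Omega(2q-\tfrac12)\mathsf e .
\]
Positivity of $\sa$ persists while $\mathsf e\ge0$. Consider an interval on which $\mathsf e<0$, and let $c$ be the value of $4/\Omega$ at its left end. At that end $\mathsf e=0$ and $c\le\sa<2g<1.45c$. Since $q\ge1/4$, we have $\mathsf e'\ge-\frac\Omega2(\sa-c)$ on the interval. As $r/\Omega$ decreases, $(\sa-c)^2+\frac r\Omega(\mathsf e-c)^2$ is nonincreasing. Its initial value is at most $(0.45^2+0.36)c^2<c^2$, so $\sa>0$.

\smallskip\noindent{\em Step 3}\quad Note that $g'=1.99(1/\Omega-n)$ and $n\le1/\sqrt8$. If $\sfb=-g$ and $\sa\le2g$, then
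\[
\sfb'+g'\ge1-g+g'=0.71-1.99n>0 .
\]
If $\Omega\le2$, $\sa=2g$ and $\sfb\ge-g$, then
\[
2g'-\sa'\ge2g'-(2-\Omega)g=1.41-3.98n+0.29\Omega>0 .
\]
Together with Steps 1 and 2, this shows that $\sa<2g$ and $\sfb>-g$ everywhere.
\end{proof}

Since $F$ is continuous and crosses the level $2$ only upward, the root is unique. It is smooth in $s$ by the Implicit Function Theorem. The next Lemma completes the proof of Theorem~\ref{main1}.

\begin{Lem}\label{limit}
As $s\to\infty$ we have $c_l(s)\to3$. Moreover, given $\varepsilon,M>0$, for all large $s$ there is $\zeta_*$ such that
\[
k+\Omega_0-\Omega\le\varepsilon\ \text{ for }\zeta\le\zeta_*+M,\qquad |w-\tfrac13|+|q-\tfrac13|+|n-\tfrac13|+|\dot n|\le\varepsilon\ \text{ for }\zeta\ge\zeta_* .
\]
\end{Lem}
\begin{proof}
The point $(0,\mu,\mu)$ is a hyperbolic equilibrium of \eqref{ode}, with eigenvalues $\mu$ and the roots of $\lambda^2+\lambda+\mu$. Let $F_\infty(\mu)=v_\infty-\mu$ on the branch of its unstable manifold with $v>0$. For $\mu=1$ this branch is explicit:
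\begin{equation}\label{front}
W=1-v/3,\qquad P=W^2,\qquad\text{that is,}\qquad w=q=n=1/3 .
\end{equation}
So $F_\infty(1)=2$. Here too $\sa=1/Q$ and $\sfb=0$ at $-\infty$, and the proof of Theorem~\ref{trans} shows that $F_\infty$ has positive derivative at $1$.

In the invariant plane $v=0$, the function $W-\mu\log W+Q-\log Q$ has derivative $-(Q-1)^2$. Hence the unstable orbit of the origin converges to $(0,\mu,\mu)$. As $s\to\infty$ we have $v_0\to0$. The orbit of section~\ref{construct} then follows this planar orbit, passes arbitrarily close to $(0,\mu,\mu)$, and leaves along the unstable manifold. Therefore $F\to F_\infty$ near $\mu=1$. So $F-2$ has a zero close to $1$, and by uniqueness $\mu(s)\to1$.

Choose $\zeta_*$ where the planar orbit has come, and stays, very close to $(0,1,1)$. The convergence just described gives the first estimate. It also gives the estimate of $w$ and $q$ wherever $\Omega\ge\varepsilon'$, for any fixed $\varepsilon'>0$. On the remaining part, $w$ and $q$ vary by $O(\varepsilon')$, because $\dot w$ and $\dot q$ are bounded and $\Omega\,\mathrm d\zeta=-\mathrm d\Omega/(1-n\Omega)$. The estimates of $n$ and $\dot n$ follow by integrating \eqref{avg} from $\Omega=0$.
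\end{proof}

\begin{Rem}
The orbit \eqref{front} is the front $W=\xi^{-1/3}$, $R=3(\xi^{1/3}-1)$ for $\xi>1$, with $W=R=0$ for $\xi<1$. Explicit singular solutions of related models appear in \cite{HR,CHL}.
\end{Rem}

\section{Spectrum of the Linearized Equations}\label{linear}

In this section we show that the symmetries give the only non-decaying modes. Label the particle that starts at $x$ by $z=\mu^{-1}\log R(x)$, and let $X(z,t)$ be its position. Let $J=\partial_z\log X$, and let $\omega$ and $p$ be the values of $\omega$ and $\rho_x$ at $X$. Then \eqref{cky} becomes
\begin{equation}\label{lag}
J_t=\omega J,\qquad \omega_t=p,\qquad JpX=\partial_z\rho_0,\qquad X_t=-\Omega X,\qquad \Omega=\int_z^\infty J\omega\,\mathrm dz .
\end{equation}
In particular $p_t=(\Omega-\omega)p$. With $\tau=-\log(1-t)$ and $\zeta=z+\tau$, the self-similar solution is $J=v(\zeta)$, $\omega=e^\tau W(\zeta)$, $p=e^{2\tau}P(\zeta)$.

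Consider first variations at fixed $\rho_0(z)$, and write $\delta\log J=\psi$, $\delta\omega=e^\tau b$ and $\delta\log(Jp)=A$. Then $A=\alpha-\int_{-\infty}^\zeta v\psi$ with $\alpha=\alpha(\tau)$, and $\bu=(\psi,b,\alpha)$ solves $\bu_\tau=\cL\bu$, where
\[
\cL\bu=\Big(b-\psi',\ -b-b'+P(A-\psi),\ \int_{\mathbf R}v(b+W\psi)\Big).
\]
Fix $0<\delta_0\le1/8$ and let $\varphi=e^{\delta_0\zeta/2}+e^{2\delta_0\zeta}$. Let $\cX$ be the space of $\bu$ with $\psi/\varphi$ and $(1+e^\zeta)b/\varphi$ in $C_0(\mathbf R)$, with the corresponding supremum norm. Time translation and time dilation give the vectors
\[
\mathbf e_1=(W,P,\Omega_0),\qquad \mathbf e_2=(0,W,2),\qquad \cL\mathbf e_1=\cL\mathbf e_2=\mathbf e_1 .
\]

Let $\cL_0\bu=(b-\psi',-b-b'-P\psi,-\alpha)$. By \eqref{asym}, the system $\psi'=b$, $b'=-b-P\psi$ has a uniformly bounded forward propagator in the variables $\psi$ and $(1+e^\zeta)b$. Since $\varphi(\zeta-\tau)\le e^{-\delta_0\tau/2}\varphi(\zeta)$, $\cL_0$ generates a $C_0$ semigroup of norm $O(e^{-\delta_0\tau/2})$. The operator $\cL-\cL_0$ is compact by the Arzel\`a--Ascoli Theorem. Indeed $|A|+|A'|\le C(1+\varphi)\|\bu\|$, and $(1+e^\zeta)P(1+\varphi)/\varphi\to0$ at $\pm\infty$.

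We use the following standard fact \cite[Section V.3]{EN}. For a compact perturbation of the generator of an exponentially stable semigroup, the sum $\cX_+$ of the generalized eigenspaces with $\re\lambda\ge0$ is finite-dimensional. If $\Pi$ is the spectral projection onto $\cX_+$, the perturbed semigroup decays exponentially on $\ker\Pi$.

\begin{Thm}\label{spec}
If $1<s\le3$, or if $s$ is large enough, then $\cX_+=\operatorname{span}(\mathbf e_1,\mathbf e_2)$.
\end{Thm}

\subsection{Removing the symmetries}
Put $\ell=\frac12-n>0$ and $\nu=\dot n/\ell$, and let
\[
G_1=n-w-\nu/2,\qquad G_2=n-f+(1-\sigma)(d+\nu).
\]

\begin{Lem}\label{reduce}
Suppose that $\cX_+\ne\operatorname{span}(\mathbf e_1,\mathbf e_2)$. Then for some $\lambda$ with $\re\lambda\ge0$, the system
\begin{subequations}\label{red}
\begin{align}
\dot\eta+\lambda\eta/\Omega&=(\tfrac12-2q)\eta-\ell Y,\label{reda}\\
\dot Y+\lambda Y/\Omega&=\tfrac12\eta-\ell Y-h/\ell,\label{redb}\\
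\dot h&=k(2h-G_1\eta-G_2Y)\label{redc}
\end{align}
\end{subequations}
has a nonzero solution that is bounded at $-\infty$ and is $O(\Omega^{-1/4})$ at $+\infty$.
\end{Lem}
\begin{proof}
There is $\bu\in\cX_+$ outside the span such that $\cL\bu-\lambda\bu$ lies in the span. Consider the solution $e^{\tau\cL}\bu$ of the linearization of \eqref{lag}. In this proof $\Omega$, $N=\Omega_t$, $Q=p/\omega$ and $n=N/\Omega^2$ also denote the time-dependent quantities, which agree with those of section~\ref{apriori} at $t=0$.

Give $J$ degree $0$, $\omega$ and $\Omega$ degree $1$, and $p$ and $N$ degree $2$. Let $\theta=\psi/\omega$. For a quantity $H$ of degree $j$, define
\[
\rv H=\delta H-\theta H_t-j\theta_tH .
\]
This operation obeys the product rule, and
\begin{equation}\label{rules}
\rv{H_t}=\rv H_t+j\theta_{tt}H,\qquad \rv H_z=\rv{H_z}-\theta_zH_t-j\theta_{tz}H,\qquad \rv J=\rv\omega=0 .
\end{equation}
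The solutions issued from $\mathbf e_1$ and $\mathbf e_2$ have $\theta=1$ and $\theta=t$, and all their $\rv H$ vanish. Therefore
\[
\eta=\rv p/p,\qquad \chi=\rv\Omega/\Omega,\qquad Y=(\eta/2-\chi)/\ell,\qquad h=\rv n-\dot nY
\]
are $e^{\lambda\tau}$ times functions of $\zeta$. On such functions $\Omega^{-1}\partial_t$ acts as the dot plus $\lambda/\Omega$.

Applying \eqref{rules} to $\omega_t=p$, $p_t=(\Omega-\omega)p$ and $\Omega_t=n\Omega^2$, we get
\[
\theta_{tt}=Q\eta,\qquad \eta_t/\Omega=\chi-2q\eta,\qquad \chi_t/\Omega=\rv n+n\chi-q\eta .
\]
These give \eqref{reda} and \eqref{redb}. Next write $\partial_\Omega=-(J\omega)^{-1}\partial_z$. Applying \eqref{rules} to $(Jp)_z=(\mu-J)Jp$, $\Omega_z=-J\omega$ and $N_z=-J(\omega^2+p)$, we get
\begin{equation}\label{space}
\eta_\Omega=-\Omega\theta_\Omega-2\theta_{t\Omega},\quad \rv\Omega_\Omega=-N\theta_\Omega-\Omega\theta_{t\Omega},\quad \rv N_\Omega=Q\eta-N_t\theta_\Omega-2N\theta_{t\Omega}.
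\end{equation}
Here $N_t=\Omega^3(2n^2+\ell\nu)$. When we differentiate
\[
\Omega^2h=\rv N-\Omega(2n-\nu)\rv\Omega-\tfrac12\Omega^2\nu\eta ,
\]
the terms with $\theta_\Omega$ and $\theta_{t\Omega}$ cancel, and
\[
\Omega h_\Omega+2h=q\eta-(2n+2d-\nu-\Omega\nu_\Omega)\chi-(\nu+\tfrac12\Omega\nu_\Omega)\eta .
\]
By \eqref{avg}, $\ell\Omega\nu_\Omega=f-2n^2+d^2-3\ell\nu+\nu d$. Substituting this and $\chi=\eta/2-\ell Y$, the right side becomes $G_1\eta+G_2Y$. This is \eqref{redc}.

If $\eta=Y=0$, then $\theta_{tt}=0$. Since $2N\ne\Omega^2$, \eqref{space} also gives $\theta_z=0$. After subtracting a combination of $\mathbf e_1$ and $\mathbf e_2$ we then have $\psi=b=0$ and $A=\eta=0$. This contradicts the choice of $\bu$, so the solution is nonzero.

As $\zeta\to-\infty$ we have $\psi,b\to0$, $b'=-(1+\lambda)b+O(W)$ and $\psi'=-\lambda\psi+b+O(W)$. Integrating from $-\infty$ gives $\psi,b=O(W)$. At $t=0$ we have $\theta=\psi/W$, $\theta_t=b/W-Q\theta$ and $\eta=A-\Omega\theta-2\theta_t$. So $\eta$, $Y$ and $h$ are bounded. As $\zeta\to+\infty$, the quantities $\Omega\theta$, $\theta_t$, $A$, $\delta\Omega/\Omega$ and $\delta N/\Omega^2$ are $O(\varphi)$, and $\varphi=O(\Omega^{-1/4})$.
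\end{proof}

We prove Theorem~\ref{spec} by showing that every nonzero solution of \eqref{red} that is bounded at $-\infty$ has $|h|\ge c\,\Omega^{-1/2}$ for large $\zeta$, with $c>0$.

\subsection{The case $1<s\le3$}
We first sharpen the estimates of the profile.

\smallskip\noindent{\em Step 1}\quad Let $w_*=1/c_l$ and $\beta=v/\Omega$. Then $\beta$ is increasing, $k=\beta w$ and $n-w_*=\beta(w_*-w)$. By \eqref{clbound}, $w_*\le0.3084<n$, and so $w<0.3084$. Since $\dot q>0$ when $q<1-w-n$, it follows that $q\ge0.338$. Lemma~\ref{low} now gives $n\ge1/3$. Thus
\begin{equation}\label{klow}
0\le\hat n:=n-\tfrac13\le0.02023,\qquad \beta\ge\frac{0.0249}{0.3084-w},\qquad k\ge\frac{0.0249\,w}{0.3084-w}.
\end{equation}

By \eqref{dy}, $\dot y=-(q+k)y+w[n-q-3\beta\hat n]$. If $\beta\ge1/3$, the bracket is nonpositive because $q\ge1/3$. On the initial interval where $\beta<1/3$ we have $w<0.234$, hence $q>0.41>n$, and again the bracket is negative. Since $y(-\infty)=0$, we conclude that $y\le0$. Together with Lemma~\ref{barrier} for $a=1/3$, this gives
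\begin{equation}\label{region}
0.6464-w\le q\le\tfrac23(1-w),\qquad 1-n\le\sigma\le\tfrac34,\qquad |y|\le\hat n+w/3,\qquad d\ge-3\hat n .
\end{equation}

Where $d\le0$ we have $f-2n^2+d^2\le\frac14-2n^2+9\hat n^2\le\frac1{36}$. Where $d\ge0$ we have $2n-0.3084\le q\le2-4n$, and so $f-2n^2\ge-0.0103$. Integrate \eqref{avg} over an interval on which $d$ has one sign, starting from the end with smaller $\Omega$, where $\Omega^3\dot n=0$. With $\mathsf g=(1-\sigma)(d+\nu)$, the result is
\begin{align*}
d\le0:&\qquad 0\le\nu\le0.064, &&-1.061\hat n\le\mathsf g\le0.0227,\\
d\ge0:&\qquad -0.024\le\nu\le0, &&-0.008\le\mathsf g\le1/48 .
\end{align*}
Define $r_1=G_2-1/(60\ell)$ and $r_2=G_1-G_2=f-w-\nu/2-\mathsf g$. Since $0.2333+0.31\hat n\le n-1/(60\ell)\le0.2398$, we obtain
\begin{equation}\label{rr}
0.218\le r_1+f\le0.2625,\qquad -0.055\le r_2-f+w\le0.0215 .
\end{equation}

\smallskip\noindent{\em Step 2}\quad Let $Z=Y+\eta$, $V=\frac12(|Z|^2+3|\eta|^2)$ and
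\[
\cF=kV-30|h|^2 .
\]
Put $\vartheta=1$ where $w\le0.2$ and $\vartheta=3$ where $w>0.2$. Using \eqref{lv}, \eqref{red} and $\re\lambda\ge0$, we compute
\begin{align*}
\frac{\dot\cF-\vartheta k\cF}{k}\le{}&-\ell|Z|^2-(\tfrac32-6w)|\eta|^2+(2w-3\ell)\re Z\bar\eta-(\vartheta-1)kV\\
&+|y|\big(\tfrac12|Z|^2-2\re Z\bar\eta-\tfrac92|\eta|^2\big)+60\re\bar h(r_1Z+r_2\eta)-30(4-\vartheta)|h|^2 .
\end{align*}
The term with $|y|$ is at most $\frac{13}{18}|y||Z|^2$. The last two terms together are at most $\mathsf p|r_1Z+r_2\eta|^2$, where $\mathsf p=30/(4-\vartheta)$. So the right side is at most $-A_1|Z|^2-A_2|\eta|^2+A_3\re Z\bar\eta$, with
\begin{gather*}
A_1=0.1318-0.241w+\tfrac12(\vartheta-1)k-\mathsf pr_1^2,\qquad A_2=1.5-6w+\tfrac32(\vartheta-1)k-\mathsf pr_2^2,\\
A_3=2w-3\ell+2\mathsf pr_1r_2,\qquad 0.439\le3\ell\le0.5 .
\end{gather*}
For fixed $\vartheta$, this form is convex in $(w,k,\ell,r_1,r_2)$ and nonincreasing in $k$. We check that it is negative definite at the following nodes.

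\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$w$&$\vartheta$&$k\ge$&$f$&$r_1$&$r_2$&$A_1\ge$&$A_2\ge$&$|A_3|\le$\\ \hline
$0$&$1$&$0$&$[.2222,.2286]$&$[-.011,.041]$&$[.167,.251]$&$.114$&$.86$&$.56$\\
$.073$&$1$&$0$&$[.236,.25]$&$[-.032,.027]$&$[.108,.199]$&$.103$&$.66$&$.49$\\
$.2$&$1$&$0$&$[.247,.25]$&$[-.032,.016]$&$[-.008,.072]$&$.073$&$.24$&$.15$\\ \hline
$.2$&$3$&$.042$&$[.247,.25]$&$[-.032,.016]$&$[-.008,.072]$&$.094$&$.27$&$.24$\\
$.255$&$3$&$.096$&$[.238,.25]$&$[-.032,.025]$&$[-.072,.017]$&$.135$&$.10$&$.21$\\
$.3084$&$3$&$.375$&$[.2237,.25]$&$[-.032,.039]$&$[-.14,-.036]$&$.38$&$.18$&$.45$\\ \hline
\end{tabular}
\end{center}

\noindent In every row $A_3^2<4A_1A_2$. Between consecutive nodes, the linear interpolants of the listed bounds for $k$, $f$, $r_1$ and $r_2$ remain valid. For $k$, they lie below the tangents at $w=0.22$ and $w=0.27$ to the convex bound in \eqref{klow}. For $f$, the lower bound given by \eqref{region} is concave in $w$, and $f\le\min(\frac14,\ 0.2286+0.293w)$. For $r_1$ and $r_2$ we use \eqref{rr}. By convexity the form is negative definite along the whole profile.

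\smallskip\noindent{\em Step 3}\quad A nonzero solution of \eqref{red} never vanishes, so $\dot\cF<\vartheta k\cF$ everywhere. If the solution is bounded at $-\infty$, then $\limsup\cF\le0$ there. Since $k=-\dot\Omega/\Omega$ is integrable near $-\infty$, it follows that $\cF<0$ everywhere. Then $\dot\cF\le k\cF$, so $\Omega\cF$ decreases. Hence $|h|^2\ge c/\Omega$ for large $\zeta$.

\subsection{The case of large $s$}
We use Lemma~\ref{limit}, choosing first $M$ large and then $\varepsilon$ small. The constants below do not depend on $s$ or $\lambda$.

By Theorem~\ref{bounds}, $2q-\frac12\ge0.03$ and $|\ell-\frac16|\le0.021$. Hence, for $h=0$, the quantity $|\eta|^2+\frac13|Y|^2$ decays at a uniform exponential rate under \eqref{reda} and \eqref{redb}. On $(-\infty,\zeta_*+M]$ we therefore have $\sup(|\eta|+|Y|)\le C\sup|h|$. By \eqref{redc}, $h$ varies by at most $C\varepsilon\sup|h|$ on this interval. So $h\neq0$ there, and
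\[
\by=(y_1,y_2)=\Big(-\frac{Y}{9h},\ \frac{\eta}{3\sqrt3\,h}\Big)
\]
satisfies $|\by|\le C$.

For $\zeta\ge\zeta_*$ the coefficients $q$, $\ell$, $G_1$, $G_2$ are within $O(\varepsilon)$ of $\frac13$, $\frac16$, $0$, $\frac19$. Put $\varkappa=3k$ and $r=|\by|$. Then \eqref{lv} and \eqref{red} give
\begin{equation}\label{ric}
\frac{3\dot r}r\le-\frac12+\Big|\frac2r-\varkappa r\Big|-2\varkappa+C\varepsilon\Big(1+\frac1r+\varkappa r\Big),\qquad \frac{3\dot\varkappa}{\varkappa}=1+\varkappa+O(\varepsilon).
\end{equation}
On $[\zeta_*,\zeta_*+M]$ this implies $3\dot r\le2-r/2+C\varepsilon$. So $r<4.5$ at $\zeta_*+M$.

Let $\bar r=(\frac1{25}+\frac\varkappa2)^{-1/2}$. Then $r<\bar r$ at $\zeta_*+M$. At a later point where $r=\bar r$, \eqref{ric} shows that three times the derivative of $\log(r/\bar r)$ is at most
\[
\frac{\bar r(4-\bar r)}{50}-\frac32\varkappa+C\varepsilon(1+\varkappa).
\]
For $\bar r\le4$ we have $\bar r(4-\bar r)/50\le\varkappa$, because $\bar r^3(4-\bar r)\le27<100-4\bar r^2$. For $4\le\bar r\le5$ the first two terms are nonpositive and do not vanish together. So their sum is at most $-c(1+\varkappa)$, and the whole expression is negative for small $\varepsilon$. Thus $r<\bar r$ from then on, and in particular $h$ has no zero. Since $\bar r\to0$ at $+\infty$, \eqref{redc} gives $\dot h/h=k(2+o(1))$. Hence $|h|\ge c/\Omega$ for large $\zeta$.

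In both cases we have contradicted Lemma~\ref{reduce}, and Theorem~\ref{spec} is proved.\qed

\section{Stability of the Self-Similar Singularity}\label{nonlinear}

In this section we prove Theorem~\ref{main2}. Take $\delta_0=\mu\gamma$, so that $R^\gamma=e^{\delta_0z}$. Write $\rho_{0,x}=c(1+\varpi(z))R_\xi$, where $|\varpi|\le2\varepsilon e^{\delta_0z}$. Initially $J=v(z)$, and \eqref{lag} reads
\[
\partial_t\log\frac J{v(z)}=\omega,\qquad \omega_t=\rho_{0,x}\,\frac{v(z)}J\exp\int_z^\infty(J-v).
\]
This is a locally Lipschitz ODE for $(\log(J/v),\omega)$ in the Banach space of continuous functions bounded by a multiple of $\min(e^{\delta_0z},e^{(\delta_0-1)z})$. It has a unique solution, which continues as long as it stays bounded in this space. This is the solution meant in Theorem~\ref{main2}.

\smallskip\noindent{\em Step 1}\quad Given $t$, a shift $\tau$ and an amplitude $\Lambda>0$, put $\zeta=z+\tau$ and define $\psi$, $b$ and $A$ by
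\begin{equation}\label{mod}
J=v(\zeta)e^\psi,\qquad \omega=\Lambda(W(\zeta)+b),\qquad X=c\Lambda^{-2}e^{-\mu\tau}\xi(\zeta)e^{-A}.
\end{equation}
Then $p=\Lambda^2P(1+\varpi)e^{A-\psi}$ and $A=\alpha-\int_{-\infty}^\zeta v(e^\psi-1)$. The vector $\bu=(\psi,b,\alpha)\in\cX$ depends continuously on $(\tau,t,\Lambda)$. By Theorem~\ref{spec} we can define $m_1$ and $m_2$ by
\[
m_1\mathbf e_1-m_2\mathbf e_2=-2\Pi\bu .
\]
Using Peano's Theorem, we choose $t(\tau)$ and $\Lambda(\tau)$ such that
\[
t_\tau=(1+m_1)/\Lambda,\qquad \Lambda_\tau=(1+m_2)\Lambda,\qquad t(0)=0,\qquad \Lambda(0)=1 .
\]
Let $\mathcal D=\partial_\tau+\partial_\zeta$ and $\tilde\Omega=\int_\zeta^\infty v[e^\psi(W+b)-W]$. Then \eqref{lag} becomes
\begin{subequations}\label{nl}
\begin{align}
\mathcal D\psi&=b+m_1(W+b),\label{nla}\\
\mathcal Db&=-b+P\big[(1+m_1)(1+\varpi)e^{A-\psi}-1\big]-m_2(W+b),\\
\mathcal DA&=(1+m_1)\tilde\Omega+m_1\Omega-2m_2 .\label{nlc}
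\end{align}
\end{subequations}
The equation for $\alpha$ is \eqref{nlc} at $\zeta=-\infty$. Integrating along characteristics, $\bu$ is a mild solution of
\[
\bu_\tau=(\cL-2\Pi)\bu+\mathcal N ,
\]
where $\mathcal N$ collects the nonlinear terms and the terms containing $\varpi$.

\smallskip\noindent{\em Step 2}\quad The eigenvalues of $\cL-2\Pi$ on $\cX_+$ are $-1$ and $-2$. So $\|e^{\tau(\cL-2\Pi)}\|\le Ce^{-2\lambda_0\tau}$ for some $0<\lambda_0<\delta_0/2$. Suppose that $|\psi|,|A|\le1$ and that $\|\bu\|$ is small. We have $|\psi|+|A|\le C(1+\varphi)\|\bu\|$ and $|\varpi|\le2\varepsilon e^{\delta_0(\zeta-\tau)}$. By \eqref{asym}, $(1+e^\zeta)P(1+\varphi)^2/\varphi$ tends to $0$ at $\pm\infty$, and $\varphi^2/(1+e^\zeta)$ is integrable. Therefore
\[
\|\mathcal N\|\le C\|\bu\|^2+C\varepsilon e^{-\delta_0\tau}.
\]
By \eqref{nla} and \eqref{nlc} we also have $|\mathcal D\psi|+|\mathcal DA|\le C\|\bu\|$, uniformly in $\zeta$. Initially $\psi=0$ and $A=\log c$, and $\|\bu\|\le C\varepsilon$ by \eqref{data}. For small $\varepsilon$, Duhamel's formula and a continuity argument now give
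\begin{equation}\label{decay}
\|\bu(\tau)\|\le C\varepsilon e^{-\lambda_0\tau},\qquad |\psi|+|A|\le C\varepsilon .
\end{equation}
On bounded intervals of $\tau$ these estimates give $|p|\le CP(1+|\varpi|)$, which keeps the solution bounded in the Banach space above. So \eqref{decay} holds for all $\tau\ge0$.

\smallskip\noindent{\em Step 3}\quad Since $m_1,m_2=O(\varepsilon e^{-\lambda_0\tau})$, the limits $T=\lim t(\tau)$ and $\Lambda_\infty=\lim e^{-\tau}\Lambda$ exist and equal $1+O(\varepsilon)$. Moreover, $(T-t)\Lambda$ and $\Lambda_\infty e^\tau/\Lambda$ are $1+O(\varepsilon e^{-\lambda_0\tau})$. With $a_*=c\Lambda_\infty^\mu$, \eqref{mod} gives
\[
\frac{X}{a_*(T-t)^{c_l}}=\xi(\zeta)\exp\big(-A+O(\varepsilon e^{-\lambda_0\tau})\big).
\]
The functions $W$, $P$, $\xi W_\xi$ and $\xi P_\xi$ are all $O((1+e^\zeta)^{-1})$. Also $|A|\le C\varepsilon$, and $|A|+|\psi|+|\varpi|\le C\varepsilon e^{-\lambda_0\tau}(1+\varphi)$. Inserting these estimates in the formulas for $\omega$ and $p$, we obtain \eqref{conv}. This proves Theorem~\ref{main2}.\qed

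\begin{Rem}
The restriction on $s$ enters only through Lemma~\ref{reduce}. To extend Theorem~\ref{main2} to a given $s$ in $(3,s_0)$, it suffices to show that the three-dimensional linear system \eqref{red} has no solution of the kind described there.
\end{Rem}

\end{document}
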